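\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\m}[1]{\underline{#1}}
\newcommand{\mR}{\m{R}}
\newcommand{\mM}{\m{M}}
\newcommand{\mA}{\m{A}}
\newcommand{\mpi}{\m{\pi}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\EM}{\mathsf H}
\newcommand{\Sp}{\mathcal Sp}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\mHH}{\m{\mathrm{HH}}}
\newcommand{\mML}{\m{\mathrm{ML}}}
\newcommand{\mSh}{\m{\mathrm{Sh}}}
\newcommand{\mHC}{\m{HC}}
\newcommand{\mMC}{\m{MC}}
\newcommand{\mW}{\m{\mathbb W}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CoInd}{CoInd}
\DeclareMathOperator{\ind}{ind}
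\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Mac Lane homology for Green functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mackey functors, Green functors, Mac Lane homology, Shukla homology,
topological Hochschild homology}

\begin{abstract}
For finite subgroups $H\subset G\subset S^1$, Blumberg, Gerhardt, Hill, and Lawson constructed a linearization map from the $G$-equivariant homotopy of $\THH_H$ to twisted Hochschild homology, and showed that it is an isomorphism in degree zero. We define Mac Lane homology for Green functors and lift their map to one that is an isomorphism in all degrees once $[G:H]$ is inverted. At a prime dividing $[G:H]$, no chain complex can model $\THH_H$. We also find, at every prime, the exact range in which linearization is an isomorphism for flat Green functors, and we compute the first obstruction.
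\end{abstract}

\maketitle

\section{Introduction}

The topological Hochschild homology of a ring can be computed without topology. Pirashvili and Waldhausen \cite{PW} proved that it agrees in all degrees with Mac Lane homology, which, following Jibladze and Pirashvili \cite{JP}, is the homology of a category of matrices. The distance to Hochschild homology is also understood. For a torsion-free ring $A$, the linearization map $\THH_k(A)\to\HH_k(A)$ is a $p$-local isomorphism for $k<2p-1$, and B\"okstedt's calculation of $\THH(\Z)$ \cite{Bok} shows that this range is optimal.

Much less is known equivariantly. Let $H\subset G\subset S^1$ be finite subgroups. A ring $H$-spectrum $R$ has a relative topological Hochschild homology $\THH_H(R)=N_H^{S^1}R$ \cite{normTHH}. Blumberg, Gerhardt, Hill, and Lawson defined the twisted Hochschild homology of a Green functor, and for $R$ connective and commutative they constructed a linearization map
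\[
\lambda_k\colon \mpi_k^G\THH_H(R)\to\mHH_H^G(\mpi_0R)_k
\]
and proved that $\lambda_0$ is an isomorphism \cite[Theorems 5.1 and 5.2]{BGHL}. The target of $\lambda_0$ is their Mackey functor of Witt vectors $\mW_G(\mpi_0R)$. Later work has supplied a B\"okstedt spectral sequence \cite{AGHKK1}, Morita invariance and traces \cite{AGHKK2,Sun}, and the structure of an equivariant Witt complex \cite{BGKPY}. For $H=e$, Mao \cite{Mao} has identified $TR$ of an $\F_p$-algebra with Kaledin's Hochschild--Witt homology. As far as we know, degree zero has remained the only degree with an algebraic description for general Green functors.

This paper asks how much of $\THH_H$ is algebraic. Green functors are associative but need not be commutative, and we write $\THH_H(\mR)$ for the value on the Eilenberg--Mac Lane spectrum of $\mR$.

In Section~\ref{sec:ML} we attach to a Green functor $\mR$ a small category of matrices indexed by finite sets over orbits. Its homology with coefficients in a bimodule $\mM$ is the \emph{Mac Lane homology} $\mML_*(\mR;\mM)$. The relative version $\mML_H^G(\mR)_*$ is obtained by resolving $\mR$ by free Green functors, applying the Mackey functor norm $N_H^G$, and twisting the coefficients by the generator $g=e^{2\pi i/|G|}$. The same procedure with Hochschild homology gives the twisted Shukla homology $\mSh_H^G(\mR)_*$ of \cite[\S8]{BGHL}, which agrees with $\mHH_H^G(\mR)_*$ when $\mR$ is flat. Our main result is proved in Section~\ref{sec:THH}.

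\begin{theorem}\label{thm:main}
Let $H\subset G\subset S^1$ be finite subgroups and let $\mR$ be any Green functor for $H$. The linearization map factors naturally as
\[
\mpi_k^G\THH_H(\mR)\xrightarrow{\ \mu_k\ }\mML_H^G(\mR)_k\to\mSh_H^G(\mR)_k\to\mHH_H^G(\mR)_k,
\]
and for every $k$ the map $\mu_k$ is an isomorphism after inverting $[G:H]$. If $\mR$ is flat or $H=G$, no resolution is needed. In particular, for every Green functor $\mR$ for $G$,
\[
\mpi_*^G\THH_G(\mR)\cong\mML_*(\mR;{}^g\mR).
\]
\end{theorem}

One would like a chain complex that works without inverting the index. None exists, even for the Burnside Green functor $\mA$, and even if we only ask for a complex of abelian groups modelling the $G$-fixed points.

\begin{theorem}\label{thm:nogo}
If the prime $p$ divides $[G:H]$, then $\THH_H(\mA)^G_{(p)}$ is not a wedge of suspensions of Eilenberg--Mac Lane spectra.
\end{theorem}

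We next determine how well Hochschild homology itself approximates $\THH_H$. Write $\tilde\lambda_k$ for the map from $\mpi_k^G\THH_H(\mR)$ to $\mSh_H^G(\mR)_k$, so that $\tilde\lambda_k=\lambda_k$ for flat $\mR$. For a prime $p$, put
\begin{equation}\label{eq:c}
c=\begin{cases}
1 & \text{if $p$ divides $[G:H]$,}\\
3 & \text{if $p$ divides $|H|$ but not $[G:H]$,}\\
2p-1 & \text{if $p$ does not divide $|G|$,}
\end{cases}
\qquad \m{J}=\mpi_c^G\THH_H(\mA)_{(p)}.
\end{equation}

\begin{theorem}\label{thm:range}
Let $\mR$ be any Green functor for $H$. After localizing at $p$, the map $\tilde\lambda_k$ is an isomorphism for $k<c$, and there is a natural exact sequence
\begin{multline*}
\mpi^G_{c+1}\THH_H(\mR)\xrightarrow{\tilde\lambda_{c+1}}\mSh_H^G(\mR)_{c+1}\xrightarrow{\ \partial\ }\mW_G(\mR)\bx\m{J}\\
\to\mpi^G_c\THH_H(\mR)\xrightarrow{\tilde\lambda_c}\mSh_H^G(\mR)_c\to0.
\end{multline*}
This is optimal for every $H$, $G$, and $p$. Locally at $p$, the map $\tilde\lambda_c$ is not injective for $\mR=\mA$, and $\tilde\lambda_{c+1}$ is not surjective for some commutative $\mR$.
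\end{theorem}

The obstruction $\m J$ is computed in Section~\ref{sec:Burnside}, where we also prove Theorem~\ref{thm:nogo}. In the second case of \eqref{eq:c} it is $\mpi_1^G\bS_{(p)}$, and in the third it is $\mA/p$. The first case is given by the following integral calculation.

\begin{theorem}\label{thm:pi1}
The unit map $\mpi_1^G\bS\to\mpi_1^G\THH_H(\mA)$ is onto, and for $K\subset G$,
\[
\pi_1^K\THH_H(\mA)\cong\bigoplus_{L\subset K}K/L(K\cap H).
\]
In particular, $\pi_1^G\THH_H(\mA)\cong\bigoplus_{d\,\mid\,|G|}\Z/\gcd(d,[G:H])$.
\end{theorem}

For $H=e$ this agrees with Hesselholt's calculation of the big de Rham--Witt $1$-forms of $\Z$ \cite{Hes}. Section~\ref{sec:Range} contains the proof of Theorem~\ref{thm:range} and completes the proof of the following statement about the original map, which needs no flatness.

\begin{corollary}\label{cor:strict}
For every connective associative ring $H$-spectrum, $\lambda_0$ is an isomorphism and $\lambda_1$ is onto. For a prime $p$, the following are equivalent:
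\begin{enumerate}
\item $p$ does not divide $[G:H]$;
\item $\lambda_1$ is a $p$-local isomorphism for every Green functor;
\item $\lambda_2$ is $p$-locally onto for every Green functor.
\end{enumerate}
\end{corollary}

Two ideas are borrowed from the non-equivariant theory. One is the use of a category of free modules to resolve a ring over the sphere spectrum \cite{JP,PW}. The other is the description of Shukla homology as a base change along $\THH(\Z)\to\Z$; see \cite{PW} and \cite[\S2]{BMS}. For $H=e$, Mao \cite{Mao} uses the genuine equivariant form of this base change to define relative Hochschild--Witt homology.

At primes dividing $[G:H]$, our results describe $\mpi_1^G\THH_H(\mR)$ only up to the map $\partial$ and an extension. We do not have a closed formula for these in general.

\section{The twisted cyclic nerve in spectra}\label{sec:nerve}

In this section we fix conventions and realize linearization by a map of spectra. We work in the $\infty$-category $\Sp^G$ of genuine $G$-spectra, so all constructions on spectra are derived. Rings are $E_1$-algebras and commutative rings are $E_\infty$-algebras; we never require norm maps. A spectrum is \emph{$n$-connective} if $\mpi_k=0$ for $k<n$, and a map is \emph{$n$-connected} if its fiber is $n$-connective.

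The Eilenberg--Mac Lane functor $\EM$ is lax symmetric monoidal and identifies Mackey functors with the \emph{discrete} spectra, those with homotopy only in degree zero. For a simplicial Mackey functor $\mM_\bullet$, the homotopy of $|\EM\mM_\bullet|$ is the homology of $\mM_\bullet$. For a finite $G$-set $S$ we put $\mM_S=\mM(S\times-)$, so that $\EM\mM_S\simeq\EM\mM\wedge S_+$.

\subsection{Norms and geometric fixed points}
We write $\Phi^K$ for geometric fixed points, regarded either as a spectrum or, when $K$ is normal, as a $G/K$-spectrum. We use the following standard facts; see \cite[\S2, Appendices A and B]{HHR} and \cite[\S2]{normTHH}.

\begin{proposition}\label{prop:standard}
Let $G$ be a finite group and $H$ a subgroup.
\begin{enumerate}
\item The functors $\Phi^K$, for $K\subset G$, are symmetric monoidal, preserve colimits, and jointly detect equivalences and $n$-connectivity. If $Z$ is $n$-connective, then $\pi_n\Phi^KZ$ is the quotient of $\pi_n^KZ$ by the transfers from proper subgroups.
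\item The norm $N_H^G$ is symmetric monoidal and preserves sifted colimits. For a finite $H$-set $S$, it takes $\Sigma^\infty_+S$ to $\Sigma^\infty_+\CoInd_H^GS$.
\item Let $G$ be cyclic with generator $g$. For $K\subset G$, put $D=K\cap H$ and $d=[G:KH]$. There are symmetric monoidal natural equivalences
\[
i_K^*N_H^GZ\simeq(N_D^Ki_D^*Z)^{\wedge d},\qquad \Phi^KN_H^GZ\simeq N_{KH/K}^{G/K}\Phi^DZ,
\]
where $H/D$ is identified with $KH/K$. Each element of $G$ acts on $G$-spectra by a symmetric monoidal natural automorphism. The action on $\Phi^K$ factors through $G/K$, an element $h\in H$ acts on $N_H^GZ$ as $N_H^G(h)$, and $g$ permutes the $d$ factors above cyclically.
\end{enumerate}
\end{proposition}

By (1) and (3), norms between cyclic groups preserve connective spectra and $1$-connected maps between them. The norm of a Mackey functor is $N_H^G\mM=\mpi_0N_H^G\EM\mM$; see \cite[\S3.1]{BGHL} for the algebraic constructions of Mazur and Hoyer. Hence $\mpi_0N_H^GZ\cong N_H^G\mpi_0Z$ for connective $Z$.

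\begin{lemma}\label{lem:exact}
Let $G$ be cyclic and let $Q\subset G$ have order prime to $p$. On $p$-local spectra, $\Phi^Q\colon\Sp^G\to\Sp^{G/Q}$ commutes with Postnikov truncations and connective covers.
\end{lemma}

\begin{proof}
Whether a subgroup contains $Q$ depends only on its prime-to-$p$ part. By Dress's description of idempotents \cite{tD}, the $p$-local Burnside ring therefore has an idempotent $\epsilon$ with mark $1$ at the subgroups containing $Q$ and mark $0$ at the others. Then $\Phi^QZ\simeq(\epsilon Z)^Q$, and both $\epsilon$ and $(-)^Q$ commute with truncations and covers.
\end{proof}

\subsection{Linearization}
Let $H\subset G\subset S^1$ be finite and let $R$ be a ring $H$-spectrum. Let $X_H^G(R)_\bullet$ be the cyclic bar construction of $N=N_H^GR$ with coefficients in the bimodule ${}^gN$, whose left action is twisted by $g$. Thus $X_H^G(R)_q=N^{\wedge(q+1)}$ and $X_H^G(R)_\bullet=X_G^G(N)_\bullet$. Edgewise subdivision and the diagonal equivalence of Proposition~\ref{prop:standard}(3) give
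\begin{equation}\label{eq:nerve}
\begin{gathered}
i_G^*\THH_H(R)\simeq|X_H^G(R)_\bullet|,\qquad
i_H^*X_H^G(R)_\bullet\simeq\sd_{[G:H]}X_H^H(R)_\bullet,\\
\Phi^KX_H^G(R)_\bullet\simeq X_{KH/K}^{G/K}(\Phi^{K\cap H}R)_\bullet;
\end{gathered}
\end{equation}
see \cite[\S8]{normTHH} and \cite[\S5]{BGHL}. From now on we regard $\THH_H(R)$ as a $G$-spectrum. This functor of $R$ is symmetric monoidal and preserves sifted colimits. Its skeletal filtration has quotients
\begin{equation}\label{eq:skeleta}
\Sigma^qN\wedge(N/\bS)^{\wedge q},\qquad q\geq0.
\end{equation}
If $R$ is commutative, then $\THH_H(R)$ is the coequalizer of $1$ and $g$ on $N$ in commutative rings, which we denote by $N_{h\Z}$.

For connective $R$, the simplicial Mackey functor $\mpi_0X_H^G(R)_\bullet$ is the twisted Hochschild complex $\mHC_H^G(\mpi_0R)_\bullet$ of \cite{BGHL}, with homology $\mHH_H^G(\mpi_0R)_*$. Levelwise truncation gives a map
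\[
\lambda\colon\THH_H(R)\to|\EM\mHC_H^G(\mpi_0R)_\bullet|.
\]
On homotopy it is the edge homomorphism of the skeletal spectral sequence, which is the definition of $\lambda_k$ in \cite{BGHL}.

\begin{proposition}\label{prop:low}
The map $\lambda$ is $1$-connected. If $R$ is discrete and $p$ does not divide $[G:H]$, then $\lambda$ is $2$-connected after localizing at $p$.
\end{proposition}

\begin{proof}
The fiber $F=|\tau_{\geq1}X_H^G(R)_\bullet|$ is $1$-connective. For the second claim, localize at $p$. Let $K\subset G$, let $Q$ be its prime-to-$p$ part, and put $\bar H=QH/Q$. The $p$-part of $K$ lies in $H$, so $K/Q\subset\bar H$. To see that $\Phi^KF$ is $2$-connective, it therefore suffices to treat $i_{\bar H}^*\Phi^QF$. By Lemma~\ref{lem:exact} and \eqref{eq:nerve}, this is the realization of an edgewise subdivision of
\[
\tau_{\geq1}X_{\bar H}^{\bar H}(\Phi^{Q\cap H}R)_\bullet .
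\]
Subdivision does not change the realization. All terms here are $1$-connective, and the zeroth term vanishes because $\Phi^{Q\cap H}R$ is discrete by Lemma~\ref{lem:exact}. So the realization is $2$-connective.
\end{proof}

\section{Mac Lane homology for Green functors}\label{sec:ML}

In this section $G$ is an arbitrary finite group, $\mR$ is a Green functor for $G$, and $\mM$ is an $\mR$-bimodule. We construct a complex of Mackey functors that computes the cyclic bar construction of $\EM\mR$ with coefficients in $\EM\mM$.

\subsection{The Mac Lane complex}
Fix a small model for the category of finite $G$-sets. We think of $\mR(S\times T)$ as the group of $S\times T$ matrices. The product of $a\in\mR(S\times T)$ and $b\in\mR(T\times V)$ is formed by restricting both to $S\times T\times V$, multiplying, and transferring to $S\times V$. Matrices act in the same way on matrices with entries in $\mM$. If $S$ and $T$ lie over $U$, we regard $\mR(S\times_UT)$ as a summand of $\mR(S\times T)$.

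\begin{definition}
An object of the category $\cC(\mR)$ is a tuple $(U,S,T,\beta)$, where $U$ is a transitive $G$-set, $S$ and $T$ are finite $G$-sets over $U$, and $\beta\in\mR(S\times_UT)$. A morphism to $(U',S',T',\beta')$ consists of a $G$-map $u\colon U\to U'$ and matrices
\[
a\in\mR(S\times_{U'}S'),\qquad b\in\mR(T'\times_{U'}T)
\]
such that $a\beta'b$ restricts to $\beta$ on $S\times_UT$. Composition is given by $(u',a',b')\circ(u,a,b)=(u'u,aa',b'b)$.
\end{definition}

\begin{definition}
Let $\mM^\natural$ be the functor from $\cC(\mR)$ to Mackey functors which takes $(U,S,T,\beta)$ to $\mM_{T\times_US}$ and $(u,a,b)$ to the map $x\mapsto bxa$. The \emph{Mac Lane complex} is its simplicial replacement
\[
\mMC_q(\mR;\mM)=\bigoplus_{z_0\to\dots\to z_q}\mM^\natural(z_0).
\]
The face $d_i$ omits $z_i$, and $d_0$ also applies $\mM^\natural(z_0\to z_1)$. The homology of this complex is the \emph{Mac Lane homology} $\mML_*(\mR;\mM)$.
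\end{definition}

For $G=e$, this is the homology of the category of finitely generated free modules that appears in \cite{PW}, and the next theorem is that of Pirashvili and Waldhausen.

\begin{theorem}\label{thm:PW}
There is an equivalence of $G$-spectra, natural in $(\mR,\mM)$,
\[
\EM\mR\wedge_{\EM\mR\wedge\EM\mR^{\op}}\EM\mM\simeq|\EM\mMC_\bullet(\mR;\mM)|.
\]
\end{theorem}

\subsection{A resolution over the sphere spectrum}
Write $R=\EM\mR$. We will express $R$ as a colimit of free bimodules indexed by $\cC=\cC(\mR)$. By a \emph{free} left or right module we mean one of the form $R\wedge S_+$ or $S_+\wedge R$ with $S$ finite. These are discrete.

For a transitive $G$-set $U$, let $\Sp^U$ be the category of modules in $\Sp^G$ over the dual of $U_+$. This is contravariantly functorial in $U$, and $\Sp^{G/K}\simeq\Sp^K$ compatibly with restriction \cite[\S5]{MNN}. Let $R_U$ be the restriction of $R$ to $\Sp^U$. We form two cartesian fibrations over the orbit category. The first, $\cB$, has as its fiber over $U$ the $R_U$-bimodules. The second, $\cF$, has as its fiber the pairs $(P,Q)$ of a free left and a free right $R_U$-module. The smash product $(P,Q)\mapsto P\wedge Q$ is a functor $\cF\to\cB$.

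Finite $G$-sets $S$ and $T$ over $U$ determine free modules $P_S$ and $Q_T$. The spaces of module maps $P_S\to P_{S'}$ and $Q_T\to Q_{T'}$, and of bimodule maps $P_S\wedge Q_T\to R_U$, are the discrete sets
\[
\mR(S\times_US'),\qquad\mR(T'\times_UT),\qquad\mR(S\times_UT),
\]
and composition is matrix multiplication. Hence
\[
\cC\simeq\cF\times_{\cB}\cB_{/(G/G,R)},
\]
and we may write objects of $\cC$ as $z=(U,P,Q,\beta\colon P\wedge Q\to R_U)$. Induction along $U\to G/G$ is left adjoint to the inclusion in $\cB$ of the fiber over $G/G$. We obtain a diagram of $R$-bimodules $Z(z)=\ind_U(P\wedge Q)$ and a map
\begin{equation}\label{eq:resolution}
\colim_{z\in\cC}Z(z)\to R,
\end{equation}
both natural in $\mR$.

\begin{lemma}\label{lem:coend}
Let $\cC_{G/G}$ be the fiber of $\cC$ over $G/G$. For a right $R$-module $X$ and a left $R$-module $Y$, the pairings $\beta$ induce an equivalence of spectra
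\[
\colim_{(P,Q,\beta)\in\cC_{G/G}}(X\wedge_RP)^G\wedge(Q\wedge_RY)^G\to(X\wedge_RY)^G.
\]
\end{lemma}

\begin{proof}
Both sides preserve colimits and desuspensions in $Y$, so we may assume that $Y=P_0$ is free. Let $\cP$ be the additive category of free left modules and put $\Psi(P)=(X\wedge_RP)^G$. Duality $Q\mapsto Q^\vee$ identifies the free right modules with $\cP^{\op}$. A pairing $\beta$ is a map $P\to Q^\vee$, and $(Q\wedge_RP_0)^G\simeq\EM\Hom(Q^\vee,P_0)$. Thus $\cC_{G/G}$ is the twisted arrow category of $\cP$, and the colimit is the coend
\[
W=\int^{P\in\cP}\Psi(P)\wedge\EM\Hom(P,P_0).
\]
The identity of $P_0$ defines a section $\iota\colon\Psi(P_0)\to W$ of the map in the statement. We show that $\iota$ is an equivalence.

For a spectrum $V$, let $\Gamma(P)$ be the connective cover of the function spectrum from $\Psi(P)$ to $V$. Then $\Map(W,V)$ is the space of natural transformations $\EM\Hom(-,P_0)\to\Gamma$. These two functors on $\cP^{\op}$ preserve finite products. Since $\cP$ is additive, $\Omega^\infty$ is an equivalence from product-preserving functors with values in connective spectra to product-preserving functors with values in spaces \cite[\S2]{GGN}. By the Yoneda lemma, evaluation at the identity is therefore an equivalence
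\[
\Map(W,V)\to\Omega^\infty\Gamma(P_0)=\Map(\Psi(P_0),V).
\]
This map is $\iota^*$.
\end{proof}

\begin{proposition}\label{prop:resolution}
The map \eqref{eq:resolution} is an equivalence.
\end{proposition}

\begin{proof}
We check this after applying $\Phi^L$, for each $L\subset G$. Let $\cC_{G/L}$ be the fiber of $\cC$ over $G/L$, and define a functor on it by $\phi(P,Q,\beta)=\Phi^L(P\wedge Q)$. Let $\cD$ be the category of pairs $(z,x)$, where $z\in\cC$ lies over $U$ and $x\colon G/L\to U$ is a $G$-map. Restriction $r(z,x)=x^*z$ is a functor $r\colon\cD\to\cC_{G/L}$. It is right adjoint to $z\mapsto(z,\mathrm{id})$, and hence cofinal.

The unit of the induction adjunction and the morphism $x^*z\to z$ give a map $\phi(x^*z)\to\Phi^LZ(z)$ over $\Phi^LR$, natural in $(z,x)$. By the double coset formula, $i_L^*Z(z)$ is a sum indexed by the orbits of $G/L\times U$. The functor $\Phi^L$ kills every summand except those indexed by the graphs of maps $x\colon G/L\to U$. Therefore
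\[
\bigvee_{x\colon G/L\to U}\phi(x^*z)\xrightarrow{\ \simeq\ }\Phi^LZ(z).
\]
The projection $\cD\to\cC$ is a discrete opfibration, so this says that $\Phi^LZ$ is the left Kan extension of $\phi r$. Consequently
\[
\colim_{\cC}\Phi^LZ\simeq\colim_{\cD}\phi r\simeq\colim_{\cC_{G/L}}\Phi^LP\wedge\Phi^LQ
\]
over $\Phi^LR$. Now apply Lemma~\ref{lem:coend} to the group $L$, with $X=Y=\tilde E\wedge i_L^*R$, where $\tilde E$ is the based $L$-space for which $\Phi^L=(\tilde E\wedge-)^L$. Since $\tilde E\wedge\tilde E\simeq\tilde E$, the lemma says that the last colimit maps to $\Phi^LR$ by an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PW}]
Apply $-\wedge_{R\wedge R^{\op}}\EM\mM$ to \eqref{eq:resolution}. By the projection formula, the term at $(U,S,T,\beta)$ becomes
\[
\ind_U\big(Q_T\wedge_{R_U}(\EM\mM)|_U\wedge_{R_U}P_S\big)\simeq\EM\mM_{T\times_US}.
\]
This is discrete, so the resulting diagram is determined by its effect on $\mpi_0$. There a morphism acts by $b$ on the left and by $a$ on the right, followed by the transfer along $u$. With our conventions this is $x\mapsto bxa$. The diagram is thus $\EM\mM^\natural$, and its colimit is the realization of its simplicial replacement.
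\end{proof}

\begin{remark}
With untwisted coefficients $\mM=\mR$, Theorem~\ref{thm:PW} computes the underlying $G$-spectrum of the theory $\mathrm{ETHH}(\EM\mR)$ of Chan, Gerhardt, and Klang \cite{CGK}, for every finite group $G$. The case of the constant $C_p$-Green functor $\m{\F}_p$, with $p$ odd, is calculated by other methods in \cite{CGKW}.
\end{remark}

\section{Comparison with relative topological Hochschild homology}\label{sec:THH}

We return to finite subgroups $H\subset G\subset S^1$. We first identify the relative algebraic theories as base changes of $\THH_H$. This reduces Theorem~\ref{thm:main} to the case $\mR=\mA$.

\subsection{Base change}
We call a Mackey functor \emph{flat} if it is a filtered colimit of projectives, and a Green functor flat if its underlying Mackey functor is. Let $\tilde{\mR}_\bullet\to\mR$ be the cotriple resolution associated to the forgetful functor from Green functors for $H$ to families of sets indexed by the subgroups of $H$. Its terms are tensor algebras on sums of representable Mackey functors, so they are flat. Moreover $|\EM\tilde{\mR}_\bullet|\simeq\EM\mR$ as $\EM\mA$-algebras.

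\begin{definition}
The \emph{twisted Mac Lane homology} $\mML_H^G(\mR)_*$ and the \emph{twisted Shukla homology} $\mSh_H^G(\mR)_*$ are the homologies of the diagonals of
\[
\mMC_\bullet\big(N_H^G\tilde{\mR}_\bullet;{}^gN_H^G\tilde{\mR}_\bullet\big)\qquad\text{and}\qquad\mHC_H^G(\tilde{\mR}_\bullet)_\bullet,
\]
respectively.
\end{definition}

The second complex is the one sketched in \cite[\S8]{BGHL}, with the relative box product computed by the bar construction.

We use three commutative ring $G$-spectra:
\[
E=N_H^G\EM\mA,\qquad B=\THH_H(\mA)=E_{h\Z},\qquad B'=\THH_G(\mA)=(\EM\mA)_{h\Z}.
\]
Here $\mA$ is the Burnside functor of the appropriate group. The unit $\bS\to\EM\mA$ is $1$-connected, hence so is $\bS\to E$. The $q$th quotient \eqref{eq:skeleta} for $B$ is then $3q$-connective, and
\begin{equation}\label{eq:EB}
\mpi_0B\cong\mpi_0E\cong\mA,\qquad\mpi_1B\cong\mpi_1E.
\end{equation}
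Likewise $\mpi_0B'\cong\mA$. Truncation gives maps of commutative rings $E\to\EM\mA$ and $B\to B'\to\EM\mA$. Since $\EM\mR$ is an $\EM\mA$-algebra, $\THH_H(\mR)$ is a $B$-module.

\begin{lemma}\label{lem:flat}
If $\mM$ is flat, then $N_H^G\mM$ is flat and $(N_H^G\EM\mM)\wedge_E\EM\mA\simeq\EM N_H^G\mM$.
\end{lemma}

\begin{proof}
The spectrum on the left is connective with $\mpi_0=N_H^G\mM$. If $\mM=\mA_S$ with $S$ finite, it is $\EM\mA\wedge(\CoInd_H^GS)_+$, which is discrete with projective $\mpi_0$. The general case follows by passing to retracts and filtered colimits.
\end{proof}

\begin{theorem}\label{thm:base}
For every Green functor $\mR$ for $H$, there are natural isomorphisms
\[
\mML_H^G(\mR)_*\cong\mpi_*\big(\THH_H(\mR)\wedge_BB'\big),\qquad
\mSh_H^G(\mR)_*\cong\mpi_*\big(\THH_H(\mR)\wedge_B\EM\mA\big),
\]
and the maps $B\to B'\to\EM\mA$ induce a factorization of $\lambda$ as in Theorem~\ref{thm:main}. If $\mR$ is flat, the two theories agree with $\mML_*(N_H^G\mR;{}^gN_H^G\mR)$ and $\mHH_H^G(\mR)_*$, respectively. The first of these identifications also holds for all $\mR$ when $H=G$.
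\end{theorem}

\begin{proof}
Put $N'=(N_H^G\EM\mR)\wedge_E\EM\mA$. This is a connective $\EM\mA$-algebra with $\mpi_0N'=N_H^G\mR$. The twisted cyclic nerve is symmetric monoidal and preserves sifted colimits, so
\begin{align*}
\THH_H(\mR)\wedge_BB'&\simeq|X_G^G(N')_\bullet|,\\
\THH_H(\mR)\wedge_B\EM\mA&\simeq\big|X_G^G(N')_\bullet\wedge_{X_G^G(\EM\mA)_\bullet}\EM\mA\big|.
\end{align*}
In the second line, the $q$th term is the $(q+1)$-fold smash power of $N'$ over $\EM\mA$. Truncate $N'$ in the first line and apply Theorem~\ref{thm:PW}, and truncate levelwise in the second line. This gives natural maps
\begin{align*}
\THH_H(\mR)\wedge_BB'&\to|\EM\mMC_\bullet(N_H^G\mR;{}^gN_H^G\mR)|,\\
\THH_H(\mR)\wedge_B\EM\mA&\to|\EM\mHC_H^G(\mR)_\bullet|.
\end{align*}
The second restricts to $\lambda$ on $\THH_H(\mR)$.

If $\mR$ is flat, Lemma~\ref{lem:flat} shows that $N'$ and its smash powers over $\EM\mA$ are discrete, so both maps are equivalences. If $H=G$, then $N'=\EM\mR$ and the first map is an equivalence. For general $\mR$, apply the flat case to each term of $\tilde{\mR}_\bullet$ and realize, using that $|\THH_H(\tilde{\mR}_\bullet)|\simeq\THH_H(\mR)$ as $B$-modules.
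\end{proof}

\subsection{Away from the index}
By Theorem~\ref{thm:base}, the following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:BB}
If $p$ does not divide $[G:H]$, then $B\to B'$ is a $p$-local equivalence.
\end{proposition}

\begin{proof}
Fix $K\subset G$, and put $D=K\cap H$ and $d=[G:KH]$. Both $d$ and $[K:D]$ divide $[G:H]$, so they are prime to $p$. Let $C_0$, $C$, and $C'$ be the $p$-localizations of $\Phi^KN_D^K\EM\mA$, $\Phi^KE$, and $\Phi^K\EM\mA$. We must show that the map $f\colon C\to C'$ induces an equivalence $C_{h\Z}\to C'_{h\Z}$, with orbits taken in commutative rings.

By Proposition~\ref{prop:standard}(3), $C$ is the coproduct of $d$ copies of $C_0$, with inclusions $j,gj,\dots,g^{d-1}j$. The space of commutative ring endomorphisms of $\EM\mA$ is contractible, because $\mA$ is the initial commutative Green functor. Hence $g$ is homotopic to the identity on $C'$, and so is the element $g^d\in KH$ on $C$.

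We claim that $fj\colon C_0\to C'$ is an equivalence. It comes from a ring map $N_D^K\EM\mA\to\EM\mA$, which is $1$-connected. Let $Q$ be the prime-to-$p$ part of $K$. Then $QD=K$, so $\Phi^QN_D^K\EM\mA\simeq\Phi^{Q\cap D}\EM\mA$ as $K/Q$-spectra. By Lemma~\ref{lem:exact}, applying $\Phi^Q$ and localizing at $p$ gives a $1$-connected map between discrete $K/Q$-spectra. Such a map is an equivalence, and applying $\Phi^{K/Q}$ proves the claim.

For a connective commutative ring $O$ with $\pi_0O=\Z_{(p)}$, let $L_O$ be its cotangent complex, and put
\[
V(O)=\pi_*(L_O\wedge_O\EM\Z_{(p)}).
\]
A map of connective commutative rings is an equivalence if it is an isomorphism on $\pi_0$ and has zero relative cotangent complex \cite[Corollary 7.4.3.4]{HA}. A connective module vanishes if its base change to $\pi_0$ does. So $V$ detects equivalences between these rings. Moreover, $O\mapsto L_O\wedge_O\EM\Z_{(p)}$ is a left adjoint on commutative rings over $\EM\Z_{(p)}$, and so it preserves colimits. Thus there is a long exact sequence
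\[
\cdots\to V_n(C)\xrightarrow{1-g}V_n(C)\to V_n(C_{h\Z})\to V_{n-1}(C)\to\cdots,
\]
which maps to the corresponding sequence for $C'$.

By the preceding paragraphs, $V(C)\cong V(C')^{\oplus d}$, with $g$ permuting the summands cyclically and $V(f)$ adding them. The action on $V(C')$ is trivial. On the cokernels of $1-g$, the map $V(f)$ therefore induces the identity of $V(C')$, and on the kernels it induces multiplication by $d$. Both are isomorphisms, so $V(C_{h\Z})\to V(C'_{h\Z})$ is an isomorphism.
\end{proof}

\section{The Burnside Green functor}\label{sec:Burnside}

By Theorem~\ref{thm:base}, the difference between $\THH_H$ and Shukla homology is controlled by the higher homotopy of $B=\THH_H(\mA)$. In this section we find its first nonzero term at each prime.

\subsection{Primes not dividing the index}

\begin{proposition}\label{prop:tame}
Suppose that $p$ does not divide $[G:H]$, and define $c$ by \eqref{eq:c}. Then $\mpi_kB_{(p)}=0$ for $0<k<c$, and $\mpi_cB_{(p)}\cong\mpi_{c-2}\bS_{(p)}\neq0$. If $p$ does not divide $|G|$, this Mackey functor is $\mA/p$.
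\end{proposition}

\begin{proof}
Localize at $p$, and let $r>0$ be minimal with $\mpi_r\bS\neq0$. The tom Dieck splitting $\bS^K\simeq\bigvee_{L\subset K}\Sigma^\infty_+B(K/L)$ shows that $r=1$ if $p$ divides $|G|$. Otherwise it gives $\mpi_*\bS\cong\mA\otimes\pi_*\bS$, so $r=2p-3$ and $\mpi_r\bS\cong\mA/p$. In both cases $c=r+2$.

By Proposition~\ref{prop:BB}, we may replace $B$ by $B'$. The zero skeleton $\EM\mA$ splits off $B'$, so $\tau_{\geq1}B'\simeq B'/\EM\mA$. Since $\EM\mA/\bS\simeq\Sigma\tau_{\geq1}\bS$, the $q$th quotient \eqref{eq:skeleta} is $qc$-connective. As $2c\geq c+2$, only the quotient with $q=1$ affects degrees at most $c$. It is $\Sigma^2\EM\mA\wedge\tau_{\geq1}\bS$, whose lowest homotopy Mackey functor is $\mA\bx\mpi_r\bS=\mpi_r\bS$, in degree $c$.
\end{proof}

\subsection{The first homotopy Mackey functor}
We now work integrally. By \eqref{eq:EB}, $\mpi_1B\cong\mpi_1E$, and this is a quotient of $\mpi_1\bS$. We describe the relations in terms of automorphisms of finite sets.

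Let $K\subset G$. The Euler characteristic of $\Sigma^\infty_+S$ defines a map $\chi$ from the groupoid of finite $K$-sets $S$ to $\Map_K(\bS,\bS)$. By the equivariant Barratt--Priddy--Quillen theorem \cite{GM}, it is a group completion. Each automorphism $\alpha$ of a finite $K$-set thus has a class $[\alpha]\in\pi_1^K\bS$. Abelianizing the wreath products $(K/L)\wr\Sigma_n$ gives
\[
\pi_1^K\bS\cong\bigoplus_{L\subset K}\{\pm1\}\ \oplus\ \Theta_K,\qquad\Theta_K=\bigoplus_{L\subset K}K/L.
\]
The sign indexed by $L$ is that of the induced permutation of the orbits of type $K/L$.

We call the action of an element $k\in K$ on a $K$-set a \emph{translation}. Its class lies in $\Theta_K$, each orbit of type $K/L$ contributing $kL\in K/L$. Transfers correspond to induction of finite sets. Symmetric monoidal functors preserve Euler characteristics, so under $\chi$, norms correspond to coinduction and $\Phi^K$ to passage to $K$-fixed points. Since our groups are abelian, both induction and coinduction take translation by $k$ to translation by $k$.

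\begin{lemma}\label{lem:relations}
The kernel of $\pi_1^K\bS\to\pi_1^KE$ contains the class
\[
\tr_{K'}^K\big[\CoInd_{K'\cap H}^{K'}\alpha\big]
\]
for every $K'\subset K$ and every automorphism $\alpha$ of a finite $(K'\cap H)$-set. It is generated by those classes in which $\alpha$ is a translation or the transposition of a two-element set with trivial action.
\end{lemma}

\begin{proof}
Put $D=K\cap H$ and $d=[G:KH]$. Let $F$ be the fiber of $\bS\to E$ and $F_K$ the fiber of $\bS\to N_D^K\EM\mA$. Both are $1$-connective, and the kernel in question is the image of $\pi_1^KF$.

The factors of $i_K^*E\simeq(N_D^K\EM\mA)^{\wedge d}$ give $d$ maps $F_K\to i_K^*F$ over $\bS$. They are jointly surjective on $\mpi_1$. Indeed, if $\bS\to E_1$ and $\bS\to E_2$ have $1$-connective fibers $F_1$ and $F_2$, then the fiber of $\bS\to E_1\wedge E_2$ is the pushout of $F_1\leftarrow F_1\wedge F_2\to F_2$, and $F_1\wedge F_2$ is $2$-connective.

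Let $\alpha$ be an automorphism of a finite $D$-set $S$. The functor $N_D^K$ sends the homotopy fiber of
\[
\Map_D(\bS,\bS)\to\Map_D(\bS,\EM\mA)
\]
through $\chi(S)$ to the homotopy fiber of
\[
\Map_K(\bS,\bS)\to\Map_K(\bS,N_D^K\EM\mA)
\]
through $\chi(\CoInd_D^KS)$. After subtracting base points, the map on fundamental groups is a homomorphism $\nu_S\colon\pi_1^D\bS\to\pi_1^KF_K$. The image of $\nu_S[\alpha]$ in $\pi_1^K\bS$ is $[\CoInd_D^K\alpha]$. Since the kernels are closed under transfer, this proves the first assertion.

The equivalence $\Phi^KN_D^K\simeq\Phi^D$ identifies $\Phi^KF_K$ with $\Phi^D\tau_{\geq1}\bS$, and hence $\pi_1\Phi^KF_K$ with $\pi_1^D\bS$ modulo proper transfers. The functors $\Phi^K$ and $\Phi^D$ are exact, so they respect the subtraction of base points. Therefore $\Phi^K\nu_S[\alpha]$ is the residue class of $[\alpha]$. Translations and the transposition of two fixed points generate this quotient, because the transposition of two copies of $D/L$ is a transfer from $L$.

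By Proposition~\ref{prop:standard}(1), it follows that $\pi_1^KF$ is generated by proper transfers and the images of these elements $\nu_S[\alpha]$ under the $d$ maps above. The second assertion follows by induction on $|K|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi1}]
Fix $K$ and put $D=K\cap H$. For $K'\subset K$, let $\sigma_{K'}\in\pi_1^K\bS$ be the relation in Lemma~\ref{lem:relations} that comes from the transposition. It has order at most two. The coinduced $K'$-set has exactly two fixed points, and they are exchanged. So the sign of $\sigma_{K'}$ indexed by $K'$ is $-1$, while the sign indexed by $L$ is $+1$ unless $L\subset K'$. By triangularity, the $\sigma_{K'}$ generate a complement to $\Theta_K$.

The remaining relations are translations by elements of $D$. They generate a subgroup
\[
\Lambda\subset\bigoplus_{L\subset K}LD/L\subset\Theta_K,
\]
and $\pi_1^KB\cong\Theta_K/\Lambda$. It remains to show that $\Lambda$ contains each summand $LD/L$. We use induction on $|L|$.

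Put $K'=LD$, so that $K'\cap H=D$. Let $S=D/(L\cap D)$ and $Y=\CoInd_D^{K'}S$. For $M\subset K'$,
\[
|Y^M|=|S^{M\cap D}|^{[K':MD]}.
\]
If $Y^M$ is nonempty, then $M\cap D\subset L$. The subgroup lattice of a cyclic group is distributive, so in that case $M=(M\cap L)(M\cap D)\subset L$. Furthermore $|Y^L|=|S|=[K':L]$. Hence $K\times_{K'}Y$ has exactly one orbit of type $K/L$, and its other stabilizers are proper subgroups of $L$. For $h\in D$, translation by $h$ on this set belongs to $\Lambda$. By induction, so do its components at the proper subgroups of $L$. Its remaining component is $hL\in LD/L$, which therefore lies in $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:phi}
Let $I=\tau_{\geq1}B$ and $K\subset G$. The map $\pi_1\Phi^KI\to\pi_1\Phi^KB$ is zero. If $[K:K\cap H]=p$, then $\pi_1\Phi^KI$ has $\Z/p$ as a quotient.
\end{corollary}

\begin{proof}
The group $\pi_1\Phi^KI$ is $\pi_1^KB$ modulo proper transfers. It is generated by translations of orbits $K/L$ with $L\neq K$. These orbits have no fixed points, which proves the first claim. For the second, project $\pi_1^KB$ to the summand $K/D\cong\Z/p$ indexed by $L=D=K\cap H$. For a proper subgroup $K'$, the group $\pi_1^{K'}B$ is generated by $\Theta_{K'}$. Its transfer can have a component indexed by $D$ only if $K'=D$, and that component is $D/D=0$.
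\end{proof}

\subsection{Nonexistence of a chain model}
We reduce Theorem~\ref{thm:nogo} to the fact that the first $p$-torsion class in the stable stems survives in $\THH(\Z)^{C_p}$. This phenomenon is known from work of B\"okstedt--Madsen \cite{BM} and Rognes \cite{Rognes}. We include a short proof using the norm.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Put $k=2p-3$ and let $\alpha\in\pi_k\bS$ have order $p$. All homotopy groups below are localized at $p$. The class $\alpha$ acts trivially on the homotopy of any wedge of suspensions of Eilenberg--Mac Lane spectra, so it suffices to show that $\alpha\cdot1\neq0$ in $\pi_k^GB$. By \eqref{eq:nerve} and the truncation $\Phi^H\EM\mA\to\EM\Z$, there are ring maps
\[
B^G\to(\Phi^HB)^{G/H}\to\THH(\Z)^{G/H}\to\THH(\Z)^{C_p}.
\]
We may therefore assume that $H=e$, $G=C_p$, and $B=\THH(\Z)$.

The norm gives a based map $\Map(\bS,Z)\to\Map_{C_p}(\bS,N_e^{C_p}Z)$, natural in $Z$. Let $\nu\in\pi_k^{C_p}\bS$ be the image of $\alpha$. Its geometric fixed points are $\alpha$. Its underlying class is zero, since it factors through the diagonal $S^k\to S^{pk}$. By naturality, $\nu$ maps to zero in $N_e^{C_p}\EM\Z$, and hence in $B$. So $y=\alpha\cdot1-\nu$ has the same image in $\pi_k^{C_p}B$ as $\alpha\cdot1$.

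Since $\Phi^{C_p}y=0$, isotropy separation lifts $y$ to a class $y'\in\pi_k(\bS_{hC_p})$. As $\pi_i\bS=0$ for $0<i<k$, the kernel of the Hurewicz map $\pi_k(\bS_{hC_p})\to H_k(C_p;\Z)$ comes from the bottom cell. If $y'$ were in this kernel, then $y=\tr_e^{C_p}w$ for some $w\in\pi_k\bS\cong\Z/p$. The underlying class of $y$ would then be $pw=0$, whereas it is $\alpha$.

Thus $y'$ has nonzero Hurewicz image. The Hurewicz map factors through $\pi_k(B_{hC_p})$, so $y'$ is nonzero there. Finally, $\pi_k(B_{hC_p})\to\pi_k^{C_p}B$ is injective, because $\pi_{k+1}\Phi^{C_p}B=\THH_{2p-2}(\Z)$ vanishes by Proposition~\ref{prop:tame} for the trivial group.
\end{proof}

\begin{remark}
For complexes of Mackey functors, the obstruction already appears in degree one. Since $\mpi_1\bS$ maps onto $\mpi_1B$ and acts trivially on the homotopy of an $\EM\mA$-module, every map of $G$-spectra from $B$ to an $\EM\mA$-module is zero on $\mpi_1$. So at a prime dividing the index, no linearization with values in complexes of Mackey functors can be injective in degree one for $\mR=\mA$.
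\end{remark}

\section{The range of the linearization map}\label{sec:Range}

We now prove Theorem~\ref{thm:range}. We begin with the exact sequence and then give the examples in which $\partial$ is nonzero. Let $I=\tau_{\geq1}B$.

\begin{proposition}\label{prop:sequence}
After localizing at $p$, the map $\tilde\lambda_k$ is an isomorphism for $k<c$ and the sequence of Theorem~\ref{thm:range} is exact. For $\mR=\mA$, the kernel of $\tilde\lambda_c$ is $\m J\neq0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:base}, $\tilde\lambda$ is induced by the second map in the cofiber sequence
\[
\THH_H(\mR)\wedge_BI\to\THH_H(\mR)\to\THH_H(\mR)\wedge_B\EM\mA.
\]
By Proposition~\ref{prop:tame} and Theorem~\ref{thm:pi1}, $I_{(p)}$ is $c$-connective and $\mpi_cI_{(p)}=\m J\neq0$. Since $\mpi_0B=\mA$, the first term is $p$-locally $c$-connective, with $\mpi_c\cong\mW_G(\mR)\bx\m J$. The long exact sequence gives all the claims.
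\end{proof}

\begin{proposition}\label{prop:ex1}
Suppose that $p$ does not divide $[G:H]$. Let $\mR$ have value $\F_p$ at $H/H$ and zero at all other orbits. Then $\tilde\lambda_{c+1}$ is not $p$-locally surjective.
\end{proposition}

\begin{proof}
By \eqref{eq:nerve}, $i_H^*\THH_H(\mR)$ restricts to zero on the proper subgroups of $H$, and its $H$-fixed points are $\THH(\F_p)$. This spectrum has no odd homotopy \cite{Bok}, so $\pi_c^H\THH_H(\mR)=0$.

On the other hand, by Proposition~\ref{prop:tame}, the value of $\mW_G(\mR)\bx\m J$ at $G/H$ is the quotient of $\F_p\otimes\pi_{c-2}^H\bS$ by proper transfers. If $p$ does not divide $|G|$, this is $\F_p$. Otherwise $c=3$, and the quotient maps onto the summand $H/L$ of $\Theta_H$ with $[H:L]=p$. In both cases $\partial\neq0$.
\end{proof}

\begin{proposition}\label{prop:ex2}
Suppose that $p$ divides $[G:H]$. For the flat commutative Green functor $\mR=\mA\otimes\Z[t]/t^3$, the map $\lambda_2=\tilde\lambda_2$ is not $p$-locally surjective.
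\end{proposition}

\begin{proof}
Let $\Pi=\{0,1,t,t^2\}$ be the pointed monoid with $t^3=0$ and trivial $H$-action. Then $\EM\mR\simeq\EM\mA\wedge\Pi$. As in \cite{HM} and \cite[\S7]{BGHL}, monoidality gives an equivalence of $B$-modules $\THH_H(\mR)\simeq B\wedge Y$. Here $Y$ is the realization of the cyclic nerve of $\Pi$, and $G$ acts through $G/H\cong C_{[G:H]}\subset S^1$.

The degree in $t$ splits $Y$ as a wedge of spaces $Y(w)$. The reduced homology of $Y(w)$ is the weight $w$ part of $\HH_*(\Z[t]/t^3)$, and $Y(pw)^{C_p}\cong Y(w)$ by edgewise subdivision. The group $\HH_0$ has basis $1,t,t^2$, and $\HH_1$ is spanned by $dt$, $t\,dt$, and $t^2dt$. Hence $\tilde H_0Y(2)=\Z$, and since $2p\geq4$, the underlying spectrum of $\Sigma^\infty Y(2p)$ is $2$-connective.

Choose a $p$-subgroup $K\subset G$ with $[K:K\cap H]=p$. Its proper subgroups lie in $H$ and so act trivially on $Y$, while $Y(2p)^K\cong Y(2)$. For every connective $K$-spectrum $Z$, isotropy separation therefore gives
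\[
\pi_1^K\big(Z\wedge Y(2p)\big)\cong\pi_1\big(\Phi^KZ\wedge Y(2)\big).
\]
For $Z=I$ this group is $\pi_1\Phi^KI\otimes\tilde H_0Y(2)$. By Corollary~\ref{cor:phi}, it is $p$-locally nonzero and maps to zero in the corresponding group for $Z=B$. Since $I\wedge Y$ is the fiber of $\lambda$, it follows that $\partial\neq0$ at $G/K$.
\end{proof}

Propositions~\ref{prop:sequence}, \ref{prop:ex1}, and \ref{prop:ex2} together prove Theorem~\ref{thm:range}.

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
Proposition~\ref{prop:low} gives the first sentence, and shows that (1) implies (2) and (3). If $p$ divides $[G:H]$, then (2) fails for $\mA$ by Proposition~\ref{prop:sequence}, and (3) fails by Proposition~\ref{prop:ex2}.
\end{proof}

\begin{remark}
Without flatness, $\lambda_2$ fails to be $p$-locally injective for every $H$, $G$, and $p$. For the constant Green functor $\m{\F}_p$, its value at $G/e$ is the map from $\THH_2(\F_p)\cong\F_p$ to zero.
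\end{remark}

\begin{thebibliography}{99}

\bibitem{AGHKK1}
K.~Adamyk, T.~Gerhardt, K.~Hess, I.~Klang, and H.~J. Kong.
\newblock Computational tools for twisted topological {H}ochschild homology of equivariant spectra.
\newblock arXiv:2001.06602, 2020.

\bibitem{AGHKK2}
K.~Adamyk, T.~Gerhardt, K.~Hess, I.~Klang, and H.~J. Kong.
\newblock A shadow perspective on equivariant {H}ochschild homologies.
\newblock arXiv:2111.04152, 2021.

\bibitem{normTHH}
V.~Angeltveit, A.~J. Blumberg, T.~Gerhardt, M.~A. Hill, T.~Lawson, and M.~A. Mandell.
\newblock Topological cyclic homology via the norm.
\newblock {\em Doc. Math.}, 23:2101--2163, 2018.

\bibitem{BMS}
B.~Bhatt, M.~Morrow, and P.~Scholze.
\newblock Topological {H}ochschild homology and integral $p$-adic {H}odge theory.
\newblock {\em Publ. Math. IH\'ES}, 129:199--310, 2019.

\bibitem{BGHL}
A.~J. Blumberg, T.~Gerhardt, M.~A. Hill, and T.~Lawson.
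\newblock The {W}itt vectors for {G}reen functors.
\newblock {\em J. Algebra}, 537:197--244, 2019. arXiv:1803.05393.

\bibitem{BGKPY}
A.~M. Bohmann, T.~Gerhardt, C.~Krulewski, S.~Petersen, and L.~Yang.
\newblock Equivariant {W}itt complexes and twisted topological {H}ochschild homology.
\newblock arXiv:2409.05965, 2024.

\bibitem{Bok}
M.~B\"okstedt.
\newblock The topological {H}ochschild homology of $\Z$ and $\Z/p$.
\newblock Preprint, Bielefeld, 1985.

\bibitem{BM}
M.~B\"okstedt and I.~Madsen.
\newblock Topological cyclic homology of the integers.
\newblock {\em Ast\'erisque}, 226:57--143, 1994.

\bibitem{CGK}
D.~Chan, T.~Gerhardt, and I.~Klang.
\newblock Trace methods for equivariant algebraic $K$-theory.
\newblock arXiv:2505.11327, 2025.

\bibitem{CGKW}
D.~Chan, M.~Gotliboym, I.~Klang, and N.~Wisdom.
\newblock Computations in equivariant topological {H}ochschild homology.
\newblock arXiv:2608.11376, 2026.

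\bibitem{GGN}
D.~Gepner, M.~Groth, and T.~Nikolaus.
\newblock Universality of multiplicative infinite loop space machines.
\newblock {\em Algebr. Geom. Topol.}, 15:3107--3153, 2015.

\bibitem{GM}
B.~J. Guillou and J.~P. May.
\newblock Equivariant iterated loop space theory and permutative $G$-categories.
\newblock {\em Algebr. Geom. Topol.}, 17:3259--3339, 2017.

\bibitem{Hes}
L.~Hesselholt.
\newblock The big de {R}ham--{W}itt complex.
\newblock {\em Acta Math.}, 214:135--207, 2015.

\bibitem{HM}
L.~Hesselholt and I.~Madsen.
\newblock On the $K$-theory of finite algebras over {W}itt vectors of perfect fields.
\newblock {\em Topology}, 36:29--101, 1997.

\bibitem{HHR}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel.
\newblock On the nonexistence of elements of {K}ervaire invariant one.
\newblock {\em Ann. of Math. (2)}, 184:1--262, 2016.

\bibitem{JP}
M.~Jibladze and T.~Pirashvili.
\newblock Cohomology of algebraic theories.
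\newblock {\em J. Algebra}, 137:253--296, 1991.

\bibitem{HA}
J.~Lurie.
\newblock {\em Higher algebra}.
\newblock 2017.

\bibitem{Mao}
Z.~Mao.
\newblock Noncommutative relative de {R}ham--{W}itt complex via the norm.
\newblock arXiv:2410.05998, 2024.

\bibitem{MNN}
A.~Mathew, N.~Naumann, and J.~Noel.
\newblock Nilpotence and descent in equivariant stable homotopy theory.
\newblock {\em Adv. Math.}, 305:994--1084, 2017.

\bibitem{PW}
T.~Pirashvili and F.~Waldhausen.
\newblock Mac {L}ane homology and topological {H}ochschild homology.
\newblock {\em J. Pure Appl. Algebra}, 82:81--98, 1992.

\bibitem{Rognes}
J.~Rognes.
\newblock Trace maps from algebraic $K$-theory to the integers (after {M}arcel {B}\"okstedt).
\newblock {\em J. Pure Appl. Algebra}, 125:277--286, 1998.

\bibitem{Sun}
Z.~Sun.
\newblock Twisted bicategorical shadows and traces.
\newblock arXiv:2609.04660, 2026.

\bibitem{tD}
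T.~tom Dieck.
\newblock {\em Transformation groups}.
\newblock De Gruyter, Berlin, 1987.

\end{thebibliography}

\end{document}
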